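\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cB}{{\cal B}}

\begin{document}
\title{Global normal forms and error bounds for uniform approximations on
the sphere: The hydrogen atom in electric and magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At low scaled energies, the closed orbits of hydrogen in an electric field
bifurcate in groups, which Bartsch, Main and Wunner described by a normal
form on a sphere. Their uniform approximation needs rotational symmetry, and
its accuracy was left open. We derive integrals over the sphere from the
Schr\"odinger equation, for weak electric and magnetic fields of any
orientation and for a number of Kepler periods up to order $\epsilon^{-2}$,
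where $\epsilon$ is the scaled field strength. Under an explicit
non-degeneracy condition, one change of coordinates on the whole sphere makes
the phase exactly quadratic. This gives a uniform approximation for up to six
orbits that needs no symmetry. Its error is of order $1/\nu$ in the effective
quantum number $\nu$, uniformly through the bifurcations and as the scaled
energy tends to $-\infty$. We verify the condition for the Stark system,
which proves the earlier formula, and for perpendicular fields at all field
ratios but one. We also show that large action differences do not justify
treating orbits as isolated at low energies.
\end{abstract}

\section{Introduction}

Closed-orbit theory \cite{DuDelos} expresses the photo-absorption spectrum of
an atom through the classical orbits that leave the nucleus and return to it.
For hydrogen in uniform fields the Hamiltonian is, in atomic units,
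\begin{equation}
 H=\tfrac12\big(\vec p+\tfrac12\vec B\times\vec r\big)^2-\frac1r
   +\vec F\cdot\vec r .
\end{equation}
Light of polarization $\vec e$ acting on the field-free ground state produces
the source $\phi=\pi^{-1/2}Y(\vec r)\,\re^{-r}$, with
$Y(\vec r)=\vec e\cdot\vec r$. At an energy $E=-1/(2\nu^2)$ we put
\begin{equation}
 \hbar=1/\nu,\qquad \vec f=\nu^4\vec F,\qquad \vec\beta=\nu^3\vec B,\qquad
 \epsilon=f+\beta ,
\end{equation}
so that $\hbar$ is an effective Planck constant. The oscillatory part of the
response function, at finite resolution, is
\begin{equation}\label{g}
 g_\chi(E)=\frac{\ri}{\pi}\int_0^\infty
 \chi\Big(\frac{t}{\nu^3\cT}\Big)
 \langle\phi|\re^{-\ri(H-E)t}|\phi\rangle\,dt ,
\end{equation}
where $\chi\in C_c^\infty(0,1)$ is a fixed window and $\cT$ is the cut-off
time in units of $\nu^3$. Closed-orbit theory approximates (\ref{g}) by a sum
of terms $\chi(T_j/\cT){\cal A}_j\re^{\ri S_j}$. Here $S_j$ is the action of
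an orbit, $\nu^3T_j$ its duration, and \cite{BMWcrossed}
\begin{equation}\label{amp}
 {\cal A}_j=256\,\re^{-4}\,\hbar\,\ri^{\mu_j}\,
 \frac{Y^*(u_{\rm f})Y(u_{\rm i})}{\sqrt{|\Delta_j|}},\qquad
 \Delta_j=\det\frac{\partial\vec L_{\rm f}}{\partial u_{\rm i}} .
\end{equation}
The unit vectors $u_{\rm i}$ and $u_{\rm f}$ are the directions in which the
orbit leaves and from which it returns, $\nu\vec L_{\rm f}$ is the angular
momentum of neighbouring trajectories on their return, and $\mu_j$ is a
Maslov index. The determinant is taken between the tangent planes of the unit
sphere. It vanishes at a bifurcation, and the orbits involved must then be
combined into a uniform approximation \cite{Ozorio,Gao}.

Bartsch, Main and Wunner \cite{BMW} found that for $B=0$ and low scaled
energies $\tilde E=EF^{-1/2}=-1/(2\sqrt f)$ local uniform approximations are
insufficient. A ring of orbits is born from the downhill orbit and absorbed
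by the uphill orbit in quick succession. They described both events by the
normal form $b(\cos\vartheta-a)^2$ on a sphere, with an amplitude quadratic in
$\cos\vartheta$. This improved the computed spectra, but discrepancies
remained. They suspected the cause to be that catastrophe theory justifies
normal forms only locally, and they asked for a practical and reliable
construction that respects the global structure of phase space.

Several other works bear on this question. Torus quantization gives the Stark
line strengths \cite{Kon}, but relies on separability. Integrals over
perturbed orbit families describe broken symmetries in trace formulae
\cite{Creagh,BMT} and in recurrence spectra \cite{Neumann}. Closest to the
present work, Arita and Brack \cite{Arita} proposed normal forms on a sphere
for bridges between two periodic orbits, including a reflection-symmetric
form for non-integrable systems. They constructed uniform trace formulae for
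the integrable case. As far as we know, none of these works proves that the
true phase can be brought to normal form on the whole sphere, or bounds the
error with respect to quantum mechanics.

There is a second difficulty. The orbits in question make at least of order
$1/\epsilon$ revolutions, so that estimates for a fixed classical system and a
fixed time say nothing about the low-energy limit. The regime of \cite{BMW},
where $b$ is of order one, corresponds to $\epsilon\sim\hbar$.

In this paper we overcome both difficulties, without assuming symmetry or
integrability. In section~\ref{sec:orbits} we describe the classical motion.
In section~\ref{sec:sphere} we derive a representation of (\ref{g}) by
integrals over the sphere, with estimates that are uniform as $\epsilon\to0$.
Section~\ref{sec:nf} supplies global normal forms. The main result, the
uniform approximation (\ref{main}) with the matching conditions
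(\ref{match}), follows in section~\ref{sec:unif}. In section~\ref{sec:spec} it
is applied to the Stark system and to perpendicular fields, and the error of
the whole spectrum is bounded.

\section{Closed orbits at low energies}\label{sec:orbits}

We use Kustaanheimo--Stiefel coordinates $X\in\mathbb C^2=\mathbb R^4$
\cite{KS}. They are defined by
$\vec x=\vec r/\nu^2=\frac12X^\dagger\vec\sigma X$, with the Pauli matrices
$\vec\sigma$, so that $x=|\vec x|=\frac12|X|^2$. Their momenta are
$P=-\ri\hbar\nabla_X$. An operator and its Weyl symbol will be denoted by the
same letter. Put
\begin{equation}
\begin{aligned}
 N&=\tfrac14(|X|^2+|P|^2), &
 \vec A&=-\tfrac14(X^\dagger\vec\sigma X+P^\dagger\vec\sigma P),\\
 \Xi&=\tfrac12\,{\rm Im}\,P^\dagger X, &
 \vec L&=\tfrac12\,{\rm Im}\,P^\dagger\vec\sigma X .
\end{aligned}
\end{equation}
Physical wave functions are gauge invariant, i.e.\ independent of the overall
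phase of $X$, and hence annihilated by $\Xi$. All constructions below respect
this invariance. On such functions
\begin{equation}
\begin{gathered}
 K=r(H-E)=N-1+V_1+V_2,\\
 V_1=x\,\vec f\cdot\vec x+\tfrac12x\,\vec\beta\cdot\vec L
      +\tfrac12\Xi\,\vec f\cdot\vec L,\qquad
 V_2=\tfrac18x\,|\vec\beta\times\vec x|^2 .
\end{gathered}
\end{equation}
The term containing $\Xi$ acts as zero and is added for convenience. The time
$\tau$ of the flow of $K$ is related to $t$ by $dt=\nu^3x\,d\tau$, and a Kepler
revolution takes $\tau=2\pi$. The nucleus is the Lagrangian plane $X=0$. On
it we use $\varrho=|P|^2/4$ and the direction
$u=P^\dagger\vec\sigma P/|P|^2$. There $K=\varrho-1$, $\vec L=0$ and
$\vec A=-\varrho u$.

Let a bar denote the average over the flow of $N$. With the third axis along
$\vec f$ we have $x\,\vec f\cdot\vec x=f(w_1^2-w_2^2)$, where in action-angle
variables
\begin{equation}\label{aa}
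 w_j=\tfrac12|X_j|^2=N_j+\sqrt{N_j^2-\Xi_j^2}\,\cos\theta_j,\quad
 N_{1,2}=\frac{N\mp A_3}2,\quad \Xi_{1,2}=\frac{\Xi\pm L_3}2 .
\end{equation}
It follows that $\overline{x\vec x}=-\frac32N\vec A-\frac12\Xi\vec L$, and so
\begin{equation}
 \overline{V_1}=NM,\qquad M=M_f+M_\beta,\qquad
 M_f=-\tfrac32\vec f\cdot\vec A,\qquad M_\beta=\tfrac12\vec\beta\cdot\vec L .
\end{equation}

Let $W$ be the polynomial with $\overline W=0$ and
$\{W,N\}=\tilde V:=V_1-NM$, and let ${\cal W}$ be its time-one flow. Along a
Kepler orbit that starts at $X=0$, the function $\tilde V$ is even in $\tau$.
Its primitive of zero mean is therefore odd. Hence
\begin{equation}\label{W0}
 W=0\quad\text{on the plane }X=0 ,
\end{equation}
so that ${\cal W}$ preserves this plane and the actions of closed orbits.
With $Z=1-M/2$ we obtain, on bounded sets,
\begin{equation}\label{Kp}
 K'=(Z^2K)\circ{\cal W}=N+M-1+R,\qquad R=O(\epsilon^2).
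\end{equation}
The factor $Z^2$ merely changes the time on the shell $K=0$. Its purpose is to
replace the quartic $NM$ by the quadratic $M$. The flow $\Lambda_\tau$ of $N+M$
is linear and orthogonal, and its quantum propagator is known for all times.

The second-order part of $R$ is
\[
 R_2=V_2-MV_1+\tfrac14M^2(N-1)+\{M,W\}+\tfrac12\{\tilde V,W\}.
\]
We need its average $G$ on $N=1$, $\Xi=0$. Since $M$ commutes with $N$,
$G=\overline{V_2}-M^2+\frac12\overline{\{\tilde V,W\}}$. Averaging over a
Kepler ellipse gives
\[
 16\overline{V_2}=\beta^2(1+4A^2)+(\vec\beta\cdot\vec L)^2
 -5(\vec\beta\cdot\vec A)^2 .
\]
The last term of $G$ has three parts. By (\ref{aa}) its electric part is
\[
 -\frac{f^2}2\sum_j\frac{\partial}{\partial N_j}
 \overline{\big(w_j^2-\overline{w_j^2}\big)^2}
 =-\tfrac1{16}\big[17f^2+51(\vec f\cdot\vec A)^2-9(\vec f\cdot\vec L)^2\big].
\]
The magnetic part of $W$ is $W_\beta=-M_\beta\dot x$, with
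$\dot x=\frac12X\cdot P$. It gives the magnetic part $-\frac12M_\beta^2$. As
$\overline{\dot x\,x\,\vec x}=\frac12\vec L\times\vec A$, the mixed part is
\[
 \overline{\{x\,\vec f\cdot\vec x,W_\beta\}}=-2M_fM_\beta
 -\tfrac14(\vec f\times\vec\beta)\cdot(\vec L\times\vec A).
\]
Collecting terms, we arrive at a version of the known second-order
Hamiltonian \cite{Solovev},
\begin{equation}\label{G}
\begin{split}
 16G={}&-17f^2-87(\vec f\cdot\vec A)^2+9(\vec f\cdot\vec L)^2
   +52(\vec f\cdot\vec A)(\vec\beta\cdot\vec L)\\
  &-4(\vec f\cdot\vec L)(\vec\beta\cdot\vec A)+\beta^2(1+4A^2)
   -5(\vec\beta\cdot\vec L)^2-5(\vec\beta\cdot\vec A)^2 .
\end{split}
\end{equation}

Under $M$, the vectors $\frac12(\vec L\pm\vec A)$ precess with angular
velocities $\vec\omega_\pm=\frac12\vec\beta\mp\frac32\vec f$. On the eigenspace
$N=\hbar n$ they are two commuting spins $(n-1)/2$ \cite{Pauli}. Let
$\gamma_\pm=\exp(-\ri\tau\vec\omega_\pm\cdot\vec\sigma/2)$. For an integer $m$
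define $\vec d(\tau)$, with $|\vec d|\le\pi$, by
\begin{equation}\label{d}
 \gamma_-^{-1}\gamma_+=(-1)^m\exp(-\ri\vec d\cdot\vec\sigma).
\end{equation}
With $\gamma=\gamma_-\re^{-\ri\vec d\cdot\vec\sigma/2}$ we have
$\gamma_+=(-1)^m\gamma\,\re^{-\ri\vec d\cdot\vec\sigma/2}$ and
$\gamma_-=\gamma\,\re^{\ri\vec d\cdot\vec\sigma/2}$. The common factor $\gamma$
acts as a spatial rotation ${\cal R}$, and the sign acts as $(-1)^{m(n-1)}$.
This proves the exact identity
\begin{equation}\label{pauli}
 \re^{-\ri\tau(N+M)/\hbar}=(-1)^m\,{\cal R}\,
 \re^{-\ri(\tau'N+\vec d\cdot\vec A)/\hbar},\qquad \tau'=\tau-\pi m .
\end{equation}
In a basis that diagonalizes $\vec d\cdot\vec\sigma$, the last factor rotates
$(X_1,P_1)$ and $(X_2,P_2)$ through the angles $(\tau'\mp|\vec d|)/2$. Thus
$\Lambda_\tau$ brings trajectories back to the nucleus only if
$\tau'=\pm|\vec d|$ modulo $2\pi$. If $\sin|\vec d|\ne0$, only the directions
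$u=\pm\vec d/|\vec d|$ return, with $|\Delta|=\sin^2|\vec d|$. If $\vec d=0$,
the whole sphere returns.

Let $\vec d_m$ and ${\cal R}_m$ be the values at $\tau=\pi m$. We fix a small
$\zeta_0>0$ and call $m\ge1$ a \emph{revival} if $|\vec d_m|\le\zeta_0$. For a
revival we define
\begin{equation}\label{model}
\begin{gathered}
 \Phi^0_m(u)=\pi m+\vec d_m\cdot u+Q_m(u),\qquad
 Q_m(u)=-\int_0^{\pi m}G\,d\tau,\\
 h^0_m(u)=Y^*({\cal R}_mu)\,Y(u),\qquad
 \zeta=|\vec d_m|+\epsilon+m\epsilon^2 .
\end{gathered}
\end{equation}
The integral is taken along the precession that starts from $\vec L=0$,
$\vec A=-u$. The precession is linear in $u$, so by (\ref{G}) $Q_m$ is a
quadratic form on the sphere, of size $O(m\epsilon^2)$.

\section{The response function as a sum of integrals over the sphere}
\label{sec:sphere}

From now on we assume
\begin{equation}\label{range}
 0<\epsilon\le c_0,\qquad 1\le\cT\le\min(c_0\epsilon^{-2},\nu^{k_0}),
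\end{equation}
where $k_0$ is arbitrary but fixed and $c_0$ is small compared with $\zeta_0$.
All estimates are uniform in $\nu\ge1$, $\vec f$, $\vec\beta$, $\cT$ and $m$.
By (\ref{range}), an error $O(\hbar^\infty)$, i.e.\ smaller than every power of
$\hbar$, remains so when multiplied by a power of $\cT$. We use Egorov's
theorem, the WKB solution of the Cauchy problem and the method of stationary
phase \cite{Zworski}. We apply them only on bounded time intervals and to data
in bounded subsets of $C^\infty$, where their remainders are uniform.

We multiply wave functions by $\nu^2/\sqrt\pi$ when lifting them to
$\mathbb R^4$. Then $\langle\phi|\psi\rangle$ equals the four-dimensional
scalar product of the lifts of $r\phi$ and $\psi$. In the momentum
representation the lift of $r\phi$ is
\begin{equation}\label{source}
 \hat\phi(P)=\frac1{4\pi}\,(|P|^2-8)\,|P|^2\,Y(u)\,\re^{-|P|^2/2},
\end{equation}
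a Schwartz function independent of $\hbar$. At $\varrho=1$ it equals
$-4\re^{-2}Y(u)/\pi$.

Consider
$\psi(s)=\ri\int_0^\infty\chi\big((s+t/\nu^3)/\cT\big)\re^{-\ri(H-E)t}\phi\,dt$
for $s\ge0$. It vanishes for $s\ge\cT$, it gives
$g_\chi=\langle\phi|\psi(0)\rangle/\pi$, and its lift solves
\begin{equation}\label{eq}
 (K+\ri\hbar x\,\partial_s)\psi=\chi(s/\cT)\,\hat\phi .
\end{equation}
It suffices to solve (\ref{eq}) up to $O(\hbar^\infty)$ in Schwartz space, by a
function that vanishes for $s\ge\cT$. Indeed, gauge-invariant Schwartz
functions are lifts of rapidly decreasing functions in $H^2(\mathbb R^3)$,
which lie in the domain of $H$. A residual $\eta$ in (\ref{eq}) is a residual
$\eta/r$ in the Schr\"odinger equation. Up to a power of $\nu$, its norm in
$L^2(\mathbb R^3)$ is $\|\eta/|X|\|$, and this is at most $\|\nabla_X\eta\|$ by
Hardy's inequality in $\mathbb R^4$. Duhamel's formula and the unitarity of
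$\re^{-\ri Ht}$ then bound the error of $\psi(0)$ by $O(\hbar^\infty)$. In
particular, field ionization needs no separate treatment.

Split $\hat\phi=\phi_1+\phi_2$ with a smooth cut-off in $\varrho$, so that
$\phi_1$ is supported in $\frac12\le\varrho\le2$ and $\phi_2$ vanishes near
$\varrho=1$. Since $X=\ri\hbar\nabla_P$, the operator in (\ref{eq}) is
$\varrho-1$ plus $\hbar^2$ times a differential operator with polynomial
coefficients. For the source $\phi_2$, repeated division by $\varrho-1$ solves
the equation to any order. Every term contains $\chi$ or one of its
derivatives, and so vanishes at $s=0$. Only $\phi_1$ contributes.

Next we quantize (\ref{Kp}). Let $U=Z\,\re^{-\ri W/\hbar}$, where $M$ and $W$
are now cut off smoothly outside the ball $N\le10$. The operator $U$ is
invertible. It differs from the identity by an operator that maps $L^2$ to
Schwartz space with bounds polynomial in $\nu$, and so do $U^*$ and
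$(U^*)^{-1}$. These operators therefore preserve negligible residuals.

By Egorov's theorem the symbol of $U^*KU$ has an expansion in $\hbar$ whose
coefficients are smooth in $\vec f$ and $\vec\beta$. On $N\le9$ its leading
coefficient is $K'$, and the term linear in the fields is
\[
 V_1+M-\tfrac12(MN+NM)+\tfrac{\ri}{\hbar}[W,N]=M .
\]
There are no $\hbar$-corrections here. The commutator with the quadratic $N$
is exact. The symmetrized product could differ from the product of the
symbols only by a constant, which would be linear in the fields and rotation
invariant, hence zero. So the full symbol on $N\le9$ is $N+M-1+R_\hbar$, and
every coefficient of $R_\hbar$ is $O(\epsilon^2)$. The symbol of $x'=U^*xU$ has
the leading coefficient $(Z^2x)\circ{\cal W}\ge0$. By (\ref{W0}), $U^*\hat\phi$
and $U^*\phi_1$ are WKB functions of $P$ with phase zero. Their leading
amplitudes differ from $\hat\phi$ and $\phi_1$ by $O(\epsilon)$.

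We now put
\begin{equation}\label{ansatz}
 \psi(s)=\frac{\ri}{\hbar}\,U\int_0^\infty
 \re^{-\ri\tau(N+M-1)/\hbar}\,z(\tau,s)\,d\tau .
\end{equation}
Egorov's theorem is exact for quadratic Hamiltonians. Therefore
(\ref{ansatz}) solves (\ref{eq}) with the source $\phi_1$ if $z$ vanishes for
large $\tau$ and
\begin{equation}\label{cauchy}
 \ri\hbar\,\partial_\tau z=\big(R_\hbar\circ\Lambda_\tau
 +\ri\hbar\,(x'\circ\Lambda_\tau)\,\partial_s\big)z,\qquad
 z(0,s)=\chi(s/\cT)\,U^*\phi_1 .
\end{equation}
In the variables $\tau/\cT$ and $s/\cT$ the Hamiltonian of this problem is
$\cT R_\hbar\circ\Lambda_\tau$. Because $\Lambda_\tau$ is orthogonal, it is
$O(c_0)$ together with each of its phase space derivatives. Its rapid time
dependence is harmless, since the WKB construction only integrates in time.

For $\tau=O(\cT)$ and small $c_0$, the plane $X=0$ thus remains a graph
$X=-\nabla_P\varphi$ over the support of the amplitude. We obtain
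$z=\alpha\,\re^{\ri\varphi/\hbar}$ to all orders, with
\begin{equation}\label{eik}
 \partial_\tau\varphi+R\big(\Lambda_\tau(-\nabla_P\varphi,P)\big)=0,\qquad
 \varphi|_{\tau=0}=0 .
\end{equation}
Each derivative of $\alpha$ with respect to $P$ and $s/\cT$ is bounded, and by
the transport equations so are those with respect to $\tau$. The term with
$\partial_s$ enters only the transport equations. In leading order it produces
the factor $\chi((s+T)/\cT)$, where $T=\int x'\,d\tau$ is the physical time
along the trajectory in units of $\nu^3$. The higher orders vanish wherever
$(s+T)/\cT$ lies outside the support of $\chi$. As $T$ grows by at least a
fixed amount in each revolution, $z$ vanishes beyond some $\tau=O(\cT)$, as
required. We conclude that
\begin{equation}\label{overlap}
 g_\chi=\frac{\ri}{\pi\hbar}\int_0^\infty\re^{\ri\tau/\hbar}
 \big\langle\re^{\ri\tau(N+M)/\hbar}U^*\hat\phi\,\big|\,z(\tau,0)\big\rangle
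 \,d\tau+O(\hbar^\infty).
\end{equation}
The integrand vanishes near $\tau=0$.

Divide the $\tau$-axis smoothly into windows of bounded length. For each
revival, take one that is supported in $|\tau'|\le1$ and equals one for
$|\tau'|\le\frac12$. Stationarity with respect to $P$ means that a trajectory
returns to $X=0$, and stationarity with respect to $\tau$ that $K'=0$. The
stationary points are thus the closed orbits. Outside the revival windows
they are $O(c_0)$-perturbations of the orbits found after (\ref{pauli}), with
$\sin|\vec d|\ge\zeta_0/4$. They are uniformly non-degenerate modulo the gauge
circle, and ordinary stationary phase applies to them.

In a revival window we use (\ref{pauli}). The left-hand state in
(\ref{overlap}) is then a WKB function with a quadratic phase, and the total
phase is
\begin{equation}
\begin{split}
 \Theta&=\tau+\varphi(\tau,P)-\tfrac12P^\dagger
   \tan\Big(\frac{\tau'-\vec d(\tau)\cdot\vec\sigma}2\Big)P\\
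  &=\pi m+\tau'-2\varrho\tan(\tau'/2)+O(\zeta).
\end{split}
\end{equation}
For gauge-invariant integrands $d^4P=4\pi\varrho\,d\varrho\,d\Omega$. At fixed
$u$, $\Theta$ has exactly one stationary point,
$(\tau',\varrho)=(0,1)+O(\zeta)$. Its Hessian determinant is $-1+O(\zeta)$. We
integrate over $\tau$ and $\varrho$ by stationary phase and keep the integral
over $u$. With (\ref{source}), the window contributes
\begin{equation}\label{Psi}
 \Psi_m=C_m\int_{S^2}\Big[\chi\Big(\frac{T_m(u)}{\cT}\Big)h_m(u)
  +\hbar\,\tilde h_m(u)\Big]\re^{\ri\nu\Phi_m(u)}d\Omega,\qquad
 C_m=(-1)^m\frac{128\,\ri}{\pi\re^4},
\end{equation}
where $\tilde h_m$ is bounded in $C^\infty(S^2)$. We claim that
\begin{equation}\label{est}
 \Phi_m=\Phi_m^0+O(\zeta^2),\qquad h_m=h_m^0+O(\zeta),\qquad
 T_m=\pi m\,\big(1+O(\zeta)\big).
\end{equation}

The stationary value is $\Theta(\tau'=0,\varrho=1)+O(\zeta^2)$, that is,
$\pi m+\vec d_m\cdot u+\varphi+O(\zeta^2)$. By (\ref{eik}),
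$\varphi=-\int_0^{\pi m}R(\Lambda_\tau(0,P))\,d\tau+O(m^2\epsilon^4)$. There is
a polynomial $W_2=O(\epsilon^2)$ with $R_2-\overline{R_2}=\{W_2,N\}$, so that
$R=\overline{R_2}+\{W_2,N+M\}+O(\epsilon^3)$. The bracket is a total
derivative along $\Lambda_\tau$. Hence
$\varphi=Q_m+O(\epsilon^2+m\epsilon^3+m^2\epsilon^4)$, which gives the first
estimate. The second holds because, apart from ${\cal R}_m$, all maps that
enter the two amplitudes are $O(\zeta)$-close to the identity. The third
follows by integrating $x'=N-\frac12\,d(X\cdot P)/d\tau+O(\epsilon)$, since
$N=1+O(\zeta)$ along the trajectory and $X=O(\zeta)$ at its ends.

To include ghost orbits we need (\ref{est}) for complex $u$. Let $\cB_\rho$ be
the Banach algebra of power series $h=\sum h_Iu^I$ on $\mathbb C^3$ with norm
$\sum|h_I|\rho^{|I|}$. The cut-offs equal one on the relevant trajectories and
can be omitted from $\Phi_m$, $h_m$ and $T_m$. These functions are then built
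from polynomials, the entire function (\ref{source}) and the maps
$\Lambda_\tau$, by solving differential and implicit equations that are
$O(\zeta)$-perturbations of trivial ones. For small $\zeta$ the same
constructions and estimates hold on any prescribed complex ball in $P$ and
$P^\dagger$. A gauge-invariant power series in these variables is a power
series in the entries of $PP^\dagger=2\varrho(1+u\cdot\vec\sigma)$. Thus, for any
given $\rho$, (\ref{est}) holds in $\cB_\rho$ if $\zeta_0$ and $c_0$ are small
enough. For complex $u$, $Y^*(u)$ means $\vec e^{\,*}\cdot u$.

At the stationary point that belongs to an orbit $j$ we have $\nu\Phi_m=S_j$
and $T_m=T_j$. There $h_m$ is $Y^*(u_{\rm f})Y(u_{\rm i})$ times a factor
$1+O(\zeta)$, which we now identify. The stationary-phase coefficient of an
overlap of two WKB states is the canonically invariant pairing of their
half-densities \cite{GS}. It may therefore be evaluated in the original
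variables, where the factors $Z$ cancel against the change of time. Apart
from the constants collected in $C_m$, the outgoing wave carries the
flow-invariant half-density $Y(u_{\rm i})(d\tau\,d\Omega_{\rm i})^{1/2}$, and
the source carries $Y(u_{\rm f})(d\varrho\,d\Omega_{\rm f})^{1/2}$. Near the
nucleus $K=\varrho-1+O(|X|^2)$, so that $\tau$ is conjugate to $\varrho$, while
$\vec L$ generates the motions of $u$. The pairing is thus
$Y^*(u_{\rm f})Y(u_{\rm i})\Delta_j^{-1/2}$. This gives (\ref{amp}) for the
isolated orbits, and for a revival it gives
\begin{equation}\label{hj}
 h_m=Y^*(u_{\rm f})Y(u_{\rm i})\big(\det\Phi_m''/\Delta_j\big)^{1/2}.
\end{equation}
The Hessian refers to the metric of the sphere, and the root is close to $+1$.
As an identity between Jacobians, (\ref{hj}) holds for ghost orbits too. In an
axially symmetric problem the same argument in the single variable
$u_3=\cos\vartheta$ gives (\ref{hj}) for a ring of orbits, with
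$\det\Phi_m''$ replaced by $d^2\Phi_m/du_3^2$ and
$\Delta_j=(\sin\vartheta_{\rm i}\sin\vartheta_{\rm f})^{-1}
\partial p_{\vartheta_{\rm f}}/\partial\vartheta_{\rm i}$.

We have proved the following. \emph{Fix $\chi$, $k_0$ and $\rho$. For every
sufficiently small $\zeta_0$ there is $c_0>0$ such that, in the range
(\ref{range}) and for all orientations of the fields,}
\begin{equation}\label{sum}
 g_\chi=\sum_{\text{revivals }m\le\cT}\Psi_m
 +\sum_j\Big[\chi(T_j/\cT)\,{\cal A}_j\re^{\ri S_j}+O(\hbar^2)\Big]
 +O(\hbar^\infty).
\end{equation}
\emph{The second sum runs over the $O(\cT)$ closed orbits with $T_j\le2\cT$
that belong to no revival. The terms $\Psi_m$ are given by (\ref{Psi}), and
(\ref{est}) holds in $\cB_\rho$.}

\section{Global normal forms}\label{sec:nf}

The difference $\Phi_m-\Phi_m^0$ cannot be dropped, because $\nu\zeta^2$ may be
large. We now remove it by a change of coordinates on the whole sphere. The
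argument combines a division theorem with the homotopy method of Moser and
Mather \cite{Moser,Mather}. In complex geometry, global unfoldings of tame
functions were constructed by Douai and Sabbah \cite{DS}. We need a real
version with estimates, and prove it directly.

Let $D_i=(u\times\nabla)_i$. We call a real polynomial $\cP_0$ of degree
$n\ge1$ \emph{regular} if $u\cdot u$ and the parts of degree $n$ of the three
$D_i\cP_0$ have no common zero in $\mathbb C^3\setminus\{0\}$. For any $\Phi$
put $\Gamma_0=u\cdot u-1$ and $\Gamma_i=D_i\Phi$. The common zeros of the
$\Gamma_i$ are the stationary points of $\Phi$ on the complex sphere.

Take first $\Phi=\cP_0$, with $\cP_0$ regular. By the Nullstellensatz there is
a degree $\ell$ such that each monomial of that degree is a homogeneous
combination of the leading forms of the $\Gamma_i$. For $|I|=\ell$ we thus have
\begin{equation}\label{null}
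 u^I=\sum_{i=0}^3\xi_{I,i}\Gamma_i+r_I,\qquad \deg r_I<\ell .
\end{equation}
In particular, the ideal generated by the $\Gamma_i$ has finite codimension.
Let $\cV$ be a finite-dimensional space of real polynomials that spans the
quotient.

In each monomial of degree at least $\ell$, choose a factor of degree $\ell$
and apply (\ref{null}) to it. This defines bounded linear operators on
$\cB_\rho$ with
\[
 h=h_{<\ell}+\sum_i\xi_i(h)\Gamma_i+r(h),\qquad \|r(h)\|\le C\rho^{-1}\|h\|,
\]
where $h_{<\ell}$ is the part of degree less than $\ell$ and $C$ is
independent of $\rho\ge1$. For $\rho>2C$ the operator $1-r$ is invertible by
the Neumann series. Polynomials of degree less than $\ell$ reduce to $\cV$.
Hence the map
\begin{equation}\label{div}
 \cV\oplus\cB_\rho^4\to\cB_\rho,\qquad
 (v,\xi)\mapsto v+\sum_{i=0}^3\xi_i\Gamma_i
\end{equation}
has a bounded right inverse. Here all series are real; complex ones are
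divided by linearity. The map (\ref{div}) depends affinely and boundedly on
$\Phi\in\cB_{2\rho}$. A second Neumann series therefore gives a right inverse
$\Sigma_\Phi$, analytic in $\Phi$, for all $\Phi$ near $\cP_0$.

Now let $\Phi$ and $\Phi^0$ be real and close to $\cP_0$ in $\cB_{2\rho}$, and
put $\delta=\|\Phi-\Phi^0\|$. Define
$\Phi_t=\Phi+t(\Phi^0-\Phi)+v(t)$ by the finite-dimensional differential
equation
\[
 (\dot v,\xi_t)=\Sigma_{\Phi_t}(\Phi-\Phi^0),\qquad v(0)=0 .
\]
Its solution exists for $0\le t\le1$, with $v,\xi_t=O(\delta)$. The real vector
field $\sum_{i\ge1}\xi_{t,i}D_i$ is tangent to the sphere, where it satisfies
$\partial_t\Phi_t+\sum_{i\ge1}\xi_{t,i}D_i\Phi_t=0$. So $\Phi_t$ is constant
along its trajectories. Let ${\cal F}$ be the flow from $t=1$ back to $t=0$.
For small $\delta$ it is holomorphic on the polydisc of radius $\rho/2$.

This proves the global normal form. \emph{For regular $\cP_0$, large $\rho$,
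and real $\Phi,\Phi^0$ close to $\cP_0$ in $\cB_{2\rho}$, there are $v\in\cV$
and an analytic diffeomorphism ${\cal F}$ of $S^2$ with}
\begin{equation}\label{nf}
 \Phi\circ{\cal F}=\Phi^0+v ,
\end{equation}
\emph{also on the part of the complex sphere with $|u_i|\le\rho/4$. In
$\cB_{\rho/4}$, the quantities $v$, ${\cal F}-{\rm id}$ and the deviation of
the Jacobian from one are $O(\|\Phi-\Phi^0\|)$.} The stationary points may be
arbitrarily degenerate. By a finite covering, the estimates are uniform on
compact sets of regular polynomials. We always take $\rho$ so large that the
division also works in $\cB_{\rho/4}$, and that this polydisc contains the
stationary points of $\cP_0$ in its interior.

Three instances will be needed.

(a) $\cP_0=u_3$ is regular. Here $\cV={\rm span}\{1,u_3\}$, and there are two
stationary points.

(b) With axial symmetry we use series in $u_3$ alone, omit $\Gamma_0$, and
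replace the $D_i$ by the field $(1-u_3^2)\partial/\partial u_3$, which is
smooth on the sphere. If $\cP_0$ has degree two, the only generator is a
multiple of $(1-u_3^2)(u_3-a)$. The proof applies unchanged, with
$\cV={\rm span}\{1,u_3,u_3^2\}$. The stationary set consists of the poles and
one ring.

(c) Let $\cP_0=\sum_i(\lambda_iu_i^2+\mu_iu_i)$ with distinct $\lambda_i$. The
leading forms of the $D_i\cP_0$ are non-zero multiples of $u_2u_3$, $u_1u_3$
and $u_1u_2$. So $\cP_0$ is regular, and the quotient is spanned by the
six-dimensional space $\cV={\rm span}\{u_i,u_i^2\}$. By regularity no
stationary point escapes to infinity as the $\mu_i$ vary. Their number,
counted with multiplicity, is therefore six, as it is for $\mu_i=0$.

In each case the number of stationary points, with a ring counted once, equals
$\dim\cV$. If they are distinct, any values at them are taken by a
polynomial, hence by an element of the complexified space $\cV$, and this
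element is unique.

\section{Uniform approximation on the sphere}\label{sec:unif}

Fix $c>0$, and let $\delta_0$ be a sufficiently small absolute constant. We
call a revival \emph{non-degenerate} if one of the following holds.

(a) $|\vec d_m|\ge c\zeta$ and $\|Q_m\|\le\delta_0|\vec d_m|$.

(b) The fields and the polarization lie along one axis, and the axial and
transverse eigenvalues of $Q_m$ differ by at least $c\zeta$.

(c) The three eigenvalues of $Q_m$ differ pairwise by at least $c\zeta$.

These conditions involve only the explicit quantities (\ref{model}). We take
$\cV$ from the corresponding case of section~\ref{sec:nf}, with axes adapted to
$\vec d_m$ in case (a) and to $Q_m$ otherwise.

In cases (b) and (c), $(\Phi^0_m-\pi m)/\zeta$ lies in a compact set of the
polynomials treated there. In case (a), $(\Phi^0_m-\pi m)/|\vec d_m|$ is
$O(\delta_0)$-close to $u_3$. By (\ref{est}) the true phase, scaled in the same
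way, differs from these by $O(\zeta)$. For small $\zeta_0$, (\ref{nf})
therefore gives
\begin{equation}\label{P}
 \Phi_m\circ{\cal F}=\cP_m=\Phi_m^0+v,\qquad v\in\cV,\quad v=O(\zeta^2),
\end{equation}
with ${\cal F}={\rm id}+O(\zeta)$. After this substitution the leading
amplitude in (\ref{Psi}), including the Jacobian, has the form
$\chi(y(u))\,h(u)$. In $\cB_{\rho/4}$ we have $h=h^0_m+O(\zeta)$ and
$y=y_m+O(\zeta)$, where $y_m=\pi m/\cT$.

Let us say that a function on $S^2$ is \emph{removable} if it is the
derivative $\xi\cP_m$ along a vector field $\xi$ that is uniformly bounded in
$C^\infty$. Since the sphere has no boundary,
\begin{equation}\label{parts}
 \int(\xi\cP_m)\,\re^{\ri\nu\cP_m}d\Omega
 =\ri\hbar\int({\rm div}\,\xi)\,\re^{\ri\nu\cP_m}d\Omega .
\end{equation}
This step is familiar from local uniform expansions \cite{Duistermaat}. The
division (\ref{div}) is carried out with the scaled phase, which costs a
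factor $1/\zeta$. A function of size $O(\zeta)$ in $\cB_{\rho/4}$ is therefore
the sum of an $O(\zeta)$ element of $\cV$ and a removable function. For this
reason we keep $h_m^0$ intact and divide only the correction. Dividing the
whole amplitude would in general leave an error $\hbar/\zeta$, which is not
small at low energies.

The window is not analytic and needs one more step. Let $e_k$ be a basis of
$\cV$. Division gives $(y-y_m)e_k=\sum_lJ_{kl}e_l$ up to removable functions,
with a real matrix $J=O(\zeta)$. Put $\Pi(y)=\det(y-y_m-J)$. Multiplying by the
adjugate matrix and using $1\in\cV$, we find that $\Pi(y(u))$ is removable and
vanishes at all stationary points, real or complex. By Mather's division
theorem \cite{Mather}, $\chi=k\,\Pi+\chi_\Pi$, where $\chi_\Pi$ is a polynomial
of lower degree than $\Pi$, and both $k$ and $\chi_\Pi$ are smooth in $y$ and
in the coefficients of $\Pi$. The term $k\,\Pi\,h$ is removable. Since
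$\Pi(y_m)=O(\zeta)$, we have $\chi_\Pi(y)h=\chi(y_m)h_m^0+O(\zeta)$. A last
division replaces this amplitude by the quadratic polynomial
\begin{equation}\label{p}
 p_m=\chi(\pi m/\cT)\,h_m^0+v',\qquad v'\in\cV\otimes\mathbb C,\quad
 v'=O(\zeta),
\end{equation}
without changing its values at the stationary points.

Together with (\ref{parts}) and (\ref{hj}), this proves our main result.
\emph{Given $c$, let $\zeta_0$ and $c_0$ be small enough. For every
non-degenerate revival in the range (\ref{range}) there are quadratic
polynomials of the forms (\ref{P}) and (\ref{p}) such that}
\begin{equation}\label{main}
 \Psi_m=C_m\int_{S^2}p_m\,\re^{\ri\nu\cP_m}d\Omega
 +\frac1\nu\int_{S^2}\tilde p_m\,\re^{\ri\nu\cP_m}d\Omega ,
\end{equation}
\emph{with $\tilde p_m$ uniformly bounded in $C^\infty(S^2)$. If the stationary
points $u^{(j)}$ of $\cP_m$ are distinct, the real and ghost orbits that belong
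to them satisfy}
\begin{equation}\label{match}
 \nu\cP_m(u^{(j)})=S_j,\qquad
 p_m(u^{(j)})=\chi_j\,Y^*(u_{\rm f})Y(u_{\rm i})
 \bigg(\frac{\det\cP_m''(u^{(j)})}{\Delta_j}\bigg)^{1/2}.
\end{equation}
In case (a) only the two real points are meant. The weight
$\chi_j=\chi_\Pi(T_j/\cT)$ equals $\chi(T_j/\cT)$ whenever $T_j$ is real. On a
plateau of the window $\chi_\Pi$ can be taken constant.

The first term of (\ref{main}) is the uniform approximation. Its error is
$O(1/\nu)$, whatever the distance from a bifurcation and however low the
scaled energy. The error term has the same phase as the main term, and so
gains further from its oscillations. In case (a) the scaled phase is
uniformly non-degenerate, and stationary phase bounds the error by
\begin{equation}\label{far}
 C\hbar\,\min\big(1,\hbar/|\vec d_m|\big).
\end{equation}

The unknowns $v$ and $v'$ have as many coefficients as there are orbits. The
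second condition in (\ref{match}) is linear and fixes $v'$. No Maslov indices
are needed, because the root is close to $+1$. The Jacobian matrix of the
first condition is $\nu e_k(u^{(j)})$, which is invertible, so that $v$ is
determined locally. In cases (a) and (b) the solution is in fact unique, in
(b) once it is specified whether the ring is real. In case (c) we do not
exclude further solutions. The one required is that constructed in
section~\ref{sec:nf}, which is analytic across the bifurcations.

The integrals are of Fisher--Bingham type and have a known one-dimensional
form \cite{Kume}. Writing $d\Omega=2\delta(u\cdot u-1)\,d^3u$ and representing
$\delta$ by its Fourier integral, one finds
\begin{equation}
 \int_{S^2}\re^{\ri\sum_k(\lambda_ku_k^2+\mu_ku_k)}d\Omega
 =\frac1\pi\int_{\mathbb R+\ri}\re^{-\ri t}\prod_{k=1}^3
 \Big(\frac{\ri\pi}{t+\lambda_k}\Big)^{1/2}
 \exp\Big(\frac{-\ri\mu_k^2}{4(t+\lambda_k)}\Big)dt .
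\end{equation}
The amplitude $p_m$ is inserted by differentiating with respect to the
$\mu_k$.

\section{Stark and crossed-fields spectra}\label{sec:spec}

For the Stark system, let the field and the polarization lie along the third
axis. Then $A_3$ and $L_3$ do not precess, and (\ref{G}) and (\ref{d}) give
\begin{equation}\label{stark}
 \Phi_m^0=\pi m+\pi\big(q-\tfrac32fm\big)u_3
 +\frac{\pi mf^2}{16}\big(17+87u_3^2\big),\qquad h^0_m=u_3^2 ,
\end{equation}
with an integer $q\equiv m$ modulo 2. In terms of the downhill and uphill
repetition numbers $k$ and $l$ of \cite{BMW}, $m=k+l$ and $q=l-k$. For $q\ge1$
the coefficient of $u_3^2$ in $\nu\cP_m$ is
\begin{equation}
 b=\frac{29\pi}8\,qF\nu^5\,\big(1+O(\zeta)\big).
\end{equation}
This agrees with the critical action difference
$29\pi q(-\tilde E)^{-5/2}F^{-1/4}/(32\sqrt2)$, which was found in \cite{BMW} by
expanding elliptic integrals.

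In case (b), $\nu\cP_m$ is $b(u_3-a)^2$ plus the action of the ring, and $p_m$
is the quadratic that interpolates the three amplitudes. This is exactly the
approximation of Bartsch, Main and Wunner. By the choice of $c$, case (b)
covers any bounded range of $a$. In that range their normal form therefore
holds on the whole sphere, and their formula has an error $O(1/\nu)$
uniformly as $\tilde E\to-\infty$.

For perpendicular fields, take $\vec f$ along the first axis and $\vec\beta$
along the third. Both precession frequencies equal
$\omega=\frac12(9f^2+\beta^2)^{1/2}$. Put ${\sf s}=3f/(2\omega)$,
${\sf c}=\beta/(2\omega)$, $\kappa={\sf s}^2$ and $\theta=\omega\tau$. The trace
of (\ref{d}) gives
$(-1)^m\cos|\vec d|=1-2\kappa\sin^2(\theta/2)$. Let $\kappa$ lie in a compact
subset of $(0,1)$. A revival then requires $m$ to be even and
$\pi m\omega$ to be close to $2\pi q$ for an integer $q$, and
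$|\vec d_m|$ is comparable to $|\pi m\omega-2\pi q|$. The precession reads
\[
\begin{aligned}
 -A_1&=({\sf s}^2+{\sf c}^2\cos\theta)u_1-{\sf c}\,u_2\sin\theta, &
  L_1&={\sf sc}(1-\cos\theta)u_3,\\
 -A_2&=u_2\cos\theta+{\sf c}\,u_1\sin\theta, &
  L_2&=-{\sf s}\,u_3\sin\theta,\\
 -A_3&=({\sf c}^2+{\sf s}^2\cos\theta)u_3, &
  L_3&={\sf sc}(1-\cos\theta)u_1+{\sf s}\,u_2\sin\theta .
\end{aligned}
\]
We insert this into (\ref{G}), average over $\theta$ and eliminate $u_2^2$. The
mixed terms average to zero, and the incomplete period contributes
$O(\epsilon|\vec d_m|)$. The result is
\begin{equation}\label{crossed}
\begin{gathered}
 Q_m=\pi m\omega^2\big(\lambda_0+\lambda_1u_1^2+\lambda_3u_3^2\big)
   +O(\epsilon|\vec d_m|),\\
 \lambda_0=\tfrac{17}{36}\kappa-(1-\kappa)\big(\tfrac54-\tfrac16\kappa\big),\\
 \lambda_1=\kappa\big(\tfrac94-\tfrac13\kappa+\tfrac12\kappa^2\big),\qquad
 \lambda_3=(1-\kappa)\big(\tfrac54-\kappa+\tfrac12\kappa^2\big).
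\end{gathered}
\end{equation}
Both $\lambda_1$ and $\lambda_3$ are positive. Their difference
$\kappa^3-\frac{11}6\kappa^2+\frac92\kappa-\frac54$ is strictly increasing and has
a single zero, $\kappa_*\approx0.31$. For every other field ratio the
eigenvalues are distinct.

To leading order $\vec d_m$ points along $\vec f$, so that $\Phi^0_m$ has the
two-bridge form of \cite{Arita}. The ring of the Stark system is broken into
two pairs of orbits that pass from one pole to the other. Our result does not
depend on the remaining reflection symmetries. Tilting one field by an angle
$O(\epsilon)$ changes $\vec d_m$ by $O(m\epsilon^2)$ and $Q_m$ by $O(\zeta^2)$, and
what follows holds for such fields as well.

In the Stark system, and in perpendicular fields with $\kappa$ in a compact
subset of $(0,1)\setminus\{\kappa_*\}$, every revival is non-degenerate for a
suitable $c$. If $q=0$, then $|\vec d_m|$ is comparable to $m\epsilon$, and (a)
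holds. If $q\ge1$, then $m\epsilon$ is bounded below. By (\ref{stark}) or
(\ref{crossed}), both $\|Q_m\|$ and the relevant eigenvalue gaps are then
comparable to $\epsilon+m\epsilon^2$. Either $|\vec d_m|\ge\|Q_m\|/\delta_0$,
which gives (a), or $\zeta=O(m\epsilon^2)$, which gives (b) or (c). Thus
(\ref{main}) applies to all revivals in (\ref{sum}).

The errors can now be added up. Let $\cT=O(1/\epsilon)$, which is the time
needed to resolve the first-order splitting of an $n$-manifold. Only boundedly
many $q$ occur. For each of them $|\vec d_m|$ grows at a rate comparable to
$\epsilon$ as $m$ moves away from its optimal value. Hence all but boundedly
many revivals are of type (a). By (\ref{far}) their errors sum to at most
\[
 C\hbar\sum_{j\le C/\epsilon}\min\Big(1,\frac{\hbar}{j\epsilon}\Big)
 =O\big(\hbar+\hbar^2\epsilon^{-1}\ln\nu\big).
\]
The isolated orbits add $O(\hbar^2/\epsilon)$. Let $g^{\rm sc}$ be the sum of
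the uniform approximations and the isolated-orbit terms. \emph{For both field
configurations, in the range (\ref{range}) with $\cT=O(1/\epsilon)$ and
$\nu\ge2$,}
\begin{equation}\label{total}
 |g_\chi-g^{\rm sc}|\le C\Big(\frac1\nu+\frac{\ln\nu}{\epsilon\nu^2}\Big).
\end{equation}
In the regime $\epsilon\sim1/\nu$, where single revivals are of order one, the
error of the whole spectrum is $O(\nu^{-1}\ln\nu)$.

To obtain this accuracy we have used integrals over the sphere for all
revivals. In \cite{BMW} they were used only when both action differences
$b(1\pm a)^2$ are below $2\pi$. However, no threshold on the action
differences guarantees that the orbits can be treated as isolated. To see
this, let $\nu\to\infty$ in the Stark system with $q$, $a$ and $b$ fixed, and let
$\chi=1$ near $\pi m/\cT$. By (\ref{main}), $\Psi_m/(2\pi C_m)$ tends, up to a
phase factor, to
\begin{equation}
 \int_{-1}^1u_3^2\,\re^{\ri(bu_3^2+wu_3)}du_3,\qquad w=-2ab .
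\end{equation}
For $|a|>1$ the isolated-orbit formula keeps only the leading end-point terms
of this integral. Now let $b\to0$ at fixed $w\ne0$. Both action differences
grow like $w^2/(4b)$. The end-point terms tend to
$2\sin(w)/w=\int_{-1}^1\re^{\ri wu_3}du_3$, so that their error tends to
\begin{equation}
 \int_{-1}^1(1-u_3^2)\,\re^{\ri wu_3}du_3=\frac{4(\sin w-w\cos w)}{w^3}.
\end{equation}
This error is of order one although $\nu$ and both action differences are
arbitrarily large.

In effect, the isolated orbits replace the weight $u_3^2$ by a constant. Since
$u_3$ labels the position of a line within its $n$-manifold, they assign too
much strength to the central lines. A defect of this kind is reported in
\cite{BMW}. This suggests that it stems from the orbits left out of the
integrals over the sphere. We have not recomputed those spectra, and offer
this last point only as an interpretation.

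\section{Conclusion}

We have derived uniform approximations on the sphere from the Schr\"odinger
equation for hydrogen in weak electric and magnetic fields. The phase can be
brought to a quadratic normal form on the whole sphere, and a quadratic
amplitude then gives an error $O(1/\nu)$. The bound is uniform through the
bifurcations, in the low-energy limit, and for up to order $\epsilon^{-2}$
revolutions. It establishes the formula of \cite{BMW} and extends it to six
interacting orbits in a system without rotational symmetry. The normal form
theorem applies to regular polynomials of any degree, and so provides a
general construction on the sphere.

The representation (\ref{sum}) holds for all orientations of the fields. Its
reduction to polynomials needs the non-degeneracy condition, which we have
verified for the Stark system and for perpendicular or nearly perpendicular
fields away from one field ratio. For other angles it must be checked from
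(\ref{model}). The constants in the estimates have not been evaluated, and
energies near the Stark saddle lie outside the range considered.

\end{document}
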